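\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Real equiangular tight frames of every asymptotic redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 05E30 (primary), 05B20, 52C17, 81P45 (secondary)}

\begin{document}

\begin{abstract}
We study arrangements of pure states on a real Hilbert space that attain Rankin's
simplex bound. These are the real equiangular tight frames, or equivalently the regular
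two-graphs. In the infinite families known so far, the redundancy $n/d$ accumulates only
at $1$, at $\infty$, at integers $k$ and at the numbers $k/(k-1)$. We show that every
real number $\rho\ge 1$ is a limit of redundancies. More precisely, for all large $n$ and
all $d\le n$ there is a real equiangular tight frame of $n+o(n)$ vectors in dimension
$d+o(n)$. The construction replaces the blocks of a Steiner system by small tight frames
with inner products $0$ and $\pm1$, which are cut out of signed hypercubes. The resulting
frames give optimal arrangements of states for every purity limit. They also give strongly
regular graphs of limiting density $1/2$ whose two restricted eigenvalues have any
prescribed limiting ratio.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sizes in which a packing of real quantum states can attain the
simplex bound exactly. Bodmann and King~\cite{BK} asked for the best way to place $n$
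states of limited purity in a $d$-dimensional Hilbert space, and they built optimal
arrangements by combining block designs with line packings. Equiangular tight frames
have a special role in their problem. A single such frame of $n$ vectors in dimension $d$
yields an optimal arrangement of $n$ states for every purity limit at once. One would
therefore like to know for which pairs $(d,n)$ these frames exist.

The question is open over both fields; see~\cite{FM} for a survey
and~\cite{FJM,Gla} for recent progress in the complex case. The real case is a discrete
problem, because the inner products have no phases that could be varied. Real equiangular
tight frames correspond to regular two-graphs, and to strongly regular graphs with
$k=2\mu$~\cite{LS,Wal,BVM}. Their parameters must satisfy strict divisibility
conditions~\cite{STDH}.

The known constructions occupy a thin part of the $(d,n)$-plane. Conference matrices and
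graphical Hadamard matrices give redundancy $n/d$ equal or close to $2$. Steiner systems
with blocks of size $k$ give redundancy close to $k$~\cite{GS,FMT}. Tremain
frames~\cite{FJMP} and frames from group divisible designs~\cite{FJ} also have
redundancies that approach integers, and the families from unitary geometry have
unbounded redundancy. Passing to the Naimark complement turns $k$ into $k/(k-1)$. To the
best of our knowledge, no other limit has been realized by real equiangular tight
frames. For example, we know of no earlier family with redundancy tending to $5/2$ or
to $10/3$, although limit laws for random subframes are naturally stated for an
arbitrary aspect ratio~\cite{HZG}.

We show that the gaps in this list do not reflect any obstruction. On the scale of $n$,
the parameters of real equiangular tight frames fill the whole triangle $0\le d\le n$.

The starting point is the Steiner construction of Goethals and Seidel~\cite{GS} and of
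Fickus, Mixon and Tremain~\cite{FMT}. There, each point of a design is inflated with a
Hadamard matrix, and each block contributes one coordinate. We regard a block of size
$k$ as a tight frame of $k$ vectors in $\bR^1$, which explains why the limiting
redundancy is an integer. Any tight frame with constant integer squared norm and inner
products $0,\pm1$ can take its place, provided that one layer of the design uses a frame
whose squared norm is smaller by one. The design becomes a decomposition of a complete
graph, which is supplied by a theorem of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. The
remaining obstacle is arithmetic. The exceptional layer has to cover each point exactly
once, and the most natural small frames have the wrong number of vectors for this. We
overcome it with a second family of small frames, obtained from the Hamming code.

The sections are arranged as follows.

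Section~\ref{sec:prelim} fixes the terminology, introduces ternary frames, and quotes
the results that we use from the literature.

In Section~\ref{sec:cube} we extract two families of ternary frames from signed
hypercubes. The first exists for all parameters (Proposition~\ref{prop:johnson}). In the
second, the number of vectors is the frame bound times a power of two
(Proposition~\ref{prop:hamming}).

Section~\ref{sec:steiner} contains the generalized Steiner construction
(Theorem~\ref{thm:assemble}) and an existence criterion that involves only two
divisibility conditions (Theorem~\ref{thm:criterion}). As a first example we obtain
frames whose redundancy tends to $10/3$.

The main results are in Section~\ref{sec:families}. Theorem~\ref{thm:families} gives
infinite families of real equiangular tight frames with
\[
 d=\frac{(am-1)(abm+a-b)}{a+b},\qquad n=m(abm+a-b),
\]
for a set of pairs $(a,b)$ whose ratios are dense. Theorem~\ref{thm:main} deduces that
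every pair $(d,n)$ lies within $o(n)$ of the parameters of a real equiangular tight
frame. Some error term is unavoidable, and Proposition~\ref{prop:error} shows that it
cannot be smaller than $n^{3/4-o(1)}$.

Section~\ref{sec:app} translates these results into optimal arrangements with limited
purity and into strongly regular graphs.

\section{Preliminaries}\label{sec:prelim}

We write $I$ for an identity matrix, $J$ for an all-ones matrix and $\mathbf 1$ for an
all-ones vector. The complete graph on $v$ vertices is $K_v$.

\begin{defn}
A \emph{state} on $\bR^d$ or $\bC^d$ is a positive semidefinite matrix $W$ with
$\tr W=1$, and its \emph{purity} is $\tr W^2$. A set of $n$ states of purity at most
$\gamma$ is an \emph{optimal packing of purity $\gamma$} if it maximizes
$\min_{j\ne l}\tr(W_j-W_l)^2$ among all such sets.
\end{defn}

Rankin's simplex bound takes the following form in this setting.

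\begin{thm}[{\cite[Section~2]{BK}}]\label{thm:rankin}
If $W_1,\dots,W_n$ are states in dimension $d$ of purity at most $\gamma$, then
\[
 \min_{j\neq l}\tr(W_j-W_l)^2\le \frac{2n(\gamma d-1)}{(n-1)d}.
\]
\end{thm}

\begin{defn}
Nonzero vectors $\varphi_1,\dots,\varphi_n\in\bR^d$ of equal norm form a \emph{real
equiangular tight frame} (ETF) if $\sum_j\varphi_j\varphi_j^\top$ is a multiple of $I$
and $|\ip{\varphi_j}{\varphi_l}|$ is the same for all $j\ne l$. Its \emph{redundancy}
is $n/d$.
\end{defn}

Our building blocks are tight frames in which orthogonal pairs are also permitted.

\begin{defn}
Let $a$ and $b$ be positive integers. A finite sequence $F=\{f_x\}$ of vectors in a
Euclidean space is a \emph{ternary frame of type $(a,b)$} if its Gram matrix $G$
satisfies
\[
 G_{xx}=a,\qquad G_{xy}\in\{0,\pm1\}\ \text{ for }x\ne y,\qquad G^2=(a+b)G .
\]
The \emph{order} of $F$ is the number of its vectors. The \emph{graph} $\Gamma(F)$
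joins $x\neq y$ when $G_{xy}\ne0$.
\end{defn}

The condition $G^2=(a+b)G$ says that $\sum_x f_xf_x^\top$ acts as $(a+b)I$ on the span
of $F$. The matrix $G-aI$ is a signed graph with the two eigenvalues $-a$ and $b$. Such
signed graphs have been studied for their own sake~\cite{BCKW}.

\begin{lem}\label{lem:basic}
Let $F$ be a ternary frame of type $(a,b)$ and order $n$, with span of dimension $d$.
\begin{enumerate}
\item The graph $\Gamma(F)$ is regular of degree $ab$, and $d=na/(a+b)$.
\item There is a ternary frame of type $(b,a)$ with the same graph, whose span has
dimension $n-d$. We call it the \emph{Naimark complement} of $F$.
\item If $\Gamma(F)$ is complete, then $F$ is a real ETF for its span.
\end{enumerate}
\end{lem}

\begin{proof}
The diagonal entry of $G^2=(a+b)G$ at $x$ reads $a^2+\deg x=(a+b)a$. The matrix
$G/(a+b)$ is an orthogonal projection of rank $d$ and trace $na/(a+b)$. This proves (1).
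The matrix $(a+b)I-G$ is $a+b$ times the complementary projection and has diagonal $b$,
so it is the Gram matrix required in (2). Part (3) is immediate from the definitions.
\end{proof}

\begin{ex}\label{ex:small}
The number $1\in\bR^1$, repeated $k$ times, is a ternary frame of type $(1,k-1)$ with
graph $K_k$. Given an $r$-regular graph on the vertices $1,\dots,u$ with $r\geq 2$, take
the two vectors $e_i\pm e_j\in\bR^u$ for each edge $ij$. They form a ternary frame of
type $(2,2r-2)$ and order $ru$.
\end{ex}

A \emph{Hadamard order} is an integer $m$ for which there is an $m\times m$ matrix $H$
with entries $\pm1$ and $HH^\top=mI$. Besides the prime number theorem for arithmetic
progressions~\cite{Dav}, our existence proofs use the following two results.

\begin{thm}[\cite{Pal}]\label{thm:paley}
For every odd prime $q$, the number $2(q+1)$ is a Hadamard order.
\end{thm}

The second result extends Wilson's theorem on decompositions of complete
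graphs~\cite{Wil}. It was first stated by Gustavsson~\cite{Gus}. We need it only for
regular graphs.

\begin{thm}[\cite{BKLO}]\label{thm:bklo}
Let $\Gamma$ be an $r$-regular graph with $e\ge1$ edges. There are $\eta>0$ and $v_0$
with the following property. Suppose that a graph on $v\ge v_0$ vertices has minimum
degree at least $(1-\eta)v$, that all its degrees are divisible by $r$, and that its
number of edges is divisible by $e$. Then its edge set can be partitioned into copies
of $\Gamma$.
\end{thm}

\section{Ternary frames from signed hypercubes}\label{sec:cube}

Both of our families come from a standard signing of the hypercube, familiar from
Clifford algebras and from Huang's proof of the sensitivity conjecture~\cite{Hua}.

\begin{defn}
For $N\ge1$, let $C_N$ be the matrix whose rows and columns are indexed by the subsets
of $\{1,\dots,N\}$, with entries
\[
 C_N(\sigma,\sigma\sd\{i\})=s_i(\sigma):=(-1)^{|\{j\in\sigma\,:\,j<i\}|}
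\]
and zeros elsewhere. We call the sets $\sigma\sd\{i\}$ the \emph{neighbors} of $\sigma$.
\end{defn}

\begin{lem}\label{lem:cube}
The matrix $C_N$ is symmetric. For two distinct columns, the entrywise product is either
zero or has exactly two nonzero entries, one equal to $1$ and the other to $-1$. In
particular, $C_N^2=NI$.
\end{lem}

\begin{proof}
Symmetry holds because $s_i(\sigma\sd\{i\})=s_i(\sigma)$. Two distinct sets have a common
neighbor only if they are of the form $\sigma$ and $\sigma\sd\{i,k\}$ with $i<k$. The
common neighbors are then $\sigma\sd\{i\}$ and $\sigma\sd\{k\}$, and the corresponding
products are
\[
 s_i(\sigma)\,s_k(\sigma\sd\{i\})=-s_i(\sigma)s_k(\sigma)
 \quad\text{and}\quad
 s_k(\sigma)\,s_i(\sigma\sd\{k\})=s_i(\sigma)s_k(\sigma).
\]
Each column has $N$ nonzero entries, so $C_N^2=NI$.
\end{proof}

The first family restates the well-known spectrum of the combinatorial Laplacian of a
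simplex; see, for example,~\cite{DR}.

\begin{prop}\label{prop:johnson}
For all positive integers $a$ and $b$ there is a ternary frame of type $(a,b)$ and order
$\binom{a+b}{a}$.
\end{prop}

\begin{proof}
Put $N=a+b$. Let $\partial_k$ be the submatrix of $C_N$ whose rows are the sets of size
$k-1$ and whose columns are the sets of size $k$. Two blocks of the identity $C_N^2=NI$
read
\[
 \partial_a^\top\partial_a+\partial_{a+1}\partial_{a+1}^\top=NI,
 \qquad \partial_a\partial_{a+1}=0 .
\]
Hence $G=\partial_a^\top\partial_a$ satisfies
$G^2=G(NI-\partial_{a+1}\partial_{a+1}^\top)=NG$. A set of size $a$ has $a$ subsets of
size $a-1$, and two distinct sets of size $a$ share at most one of them. So the columns
of $\partial_a$ form the required frame.
\end{proof}

Binomial coefficients have many prime factors, and this will be a drawback. In the
second family, the only odd primes that divide the order are those dividing the frame
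bound.

\begin{prop}\label{prop:hamming}
Let $A$ and $B$ be positive integers with $\max(A,B)=2^\tau$. Then there is a ternary
frame of type $(A,B)$ and order $(A+B)\,2^{A+B-\tau}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(2) we may assume $A\le B=2^\tau$. Label the indices
$1,\dots,B$ bijectively by the vectors of $\bF_2^\tau$. As for the Hamming code, define
the \emph{syndrome} of a subset $\sigma$ as the sum of the labels of its elements. Every
syndrome occurs for $2^{B-\tau}$ subsets, and every subset has exactly one neighbor with
any given syndrome.

Choose $T\subseteq\bF_2^\tau$ with $|T|=A$. Let $\Phi$ consist of the $r=A2^{B-\tau}$
rows of $C_B$ whose syndromes lie in $T$. Then $\Phi\Phi^\top=BI$, and every column of
$\Phi$ has exactly $A$ nonzero entries. By Lemma~\ref{lem:cube}, the inner product of two
distinct columns of $\Phi$ is a sum of some of the two terms $1$ and $-1$. It therefore
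lies in $\{0,\pm1\}$.

Now append an orthogonal basis by setting
\[
 \Psi=\begin{pmatrix}\Phi\otimes I_{2^A} & I_r\otimes C_A\end{pmatrix}.
\]
We have $\Psi\Psi^\top=(A+B)I$, so $G=\Psi^\top\Psi$ satisfies $G^2=(A+B)G$. Moreover,
\[
 G=\begin{pmatrix}\Phi^\top\Phi\otimes I_{2^A}&\Phi^\top\otimes C_A\\
                  \Phi\otimes C_A& A\,I\end{pmatrix}
\]
has diagonal $A$, and its other entries lie in $\{0,\pm1\}$. The number of columns of
$\Psi$ is $2^A(2^B+r)=(A+B)2^{A+B-\tau}$.
\end{proof}

\section{A Steiner construction with frames in place of blocks}\label{sec:steiner}

We next glue ternary frames of two adjacent types into a real ETF. Throughout this
section, $a\ge2$ and $b\ge1$ are integers. We fix a ternary frame $F_0$ of type $(a,b)$
and order $n_0$, and a ternary frame $F_1$ of type $(a-1,b+1)$ and order $n_1$. Note that
both have frame bound $a+b$.

\begin{thm}\label{thm:assemble}
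Let $m\geq 2$ be a Hadamard order and put $v=abm+a-b$. Suppose that the edges of $K_v$
are partitioned into copies of $\Gamma(F_0)$ and $\Gamma(F_1)$ in such a way that every
vertex lies in exactly one copy of $\Gamma(F_1)$. Then there is a ternary frame of type
$(am-1,\,bm+1)$ whose graph is complete. It is a real ETF of $n$ vectors in $\bR^d$,
where
\begin{equation}\label{eq:param}
 d=\frac{(am-1)(abm+a-b)}{a+b},\qquad n=m(abm+a-b).
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(1), the number of copies of $\Gamma(F_0)$ through a vertex is
\[
 \frac{v-1-(a-1)(b+1)}{ab}=m-1 .
\]
For each vertex $x$, number the $m$ copies $c$ that contain $x$ by distinct indices
$j(x,c)\in\{0,\dots,m-1\}$, giving the index $0$ to the copy of $\Gamma(F_1)$.

For each copy $c$, take a corresponding copy $\{f^c_x\}_{x\in c}$ of $F_0$ or $F_1$, and
let $V_c$ be its span. We work in the orthogonal direct sum $V=\bigoplus_cV_c$. Let $H$
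be a Hadamard matrix of order $m$, with rows and columns indexed by $0,\dots,m-1$. For
each vertex $x$ and each $0\le k<m$, define
\[
 \varphi_{x,k}=\sum_{c\ni x}H_{j(x,c),k}\,f^c_x\in V .
\]

We first compute the inner products. If $x\ne y$, then
\[
 \ip{\varphi_{x,k}}{\varphi_{y,l}}
 =\sum_{c\ni x,y}H_{j(x,c),k}H_{j(y,c),l}\,\ip{f^c_x}{f^c_y}.
\]
Exactly one copy has $xy$ as an edge. It contributes $\pm1$, and all other copies
contribute $0$. If $x=y$, we use that $\|f^c_x\|^2=a$, except when $j(x,c)=0$, where
$\|f^c_x\|^2=a-1$. This gives
\[
 \ip{\varphi_{x,k}}{\varphi_{x,l}}
 =a\sum_{j=0}^{m-1}H_{j,k}H_{j,l}-H_{0,k}H_{0,l}
 =\begin{cases}am-1,&k=l,\\ \pm1,&k\ne l.\end{cases}
\]

It remains to check tightness. Since distinct rows of $H$ are orthogonal,
\[
 \sum_x\sum_{k}\varphi_{x,k}\varphi_{x,k}^\top
 =m\sum_c\sum_{x\in c}f^c_x(f^c_x)^\top=m(a+b)\,I_V .
\]
As $m(a+b)=(am-1)+(bm+1)$, the $mv$ vectors $\varphi_{x,k}$ form a ternary frame of type
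$(am-1,bm+1)$, and its graph is complete. Lemma~\ref{lem:basic} shows that it is an ETF
and gives the value of $d$.
\end{proof}

For large $m$, the existence of the partition is only a matter of divisibility.

\begin{thm}\label{thm:criterion}
There is a constant $M$, depending on $F_0$ and $F_1$, with the following property. If
$m\ge M$ is a Hadamard order and $v=abm+a-b$ satisfies
\begin{equation}\label{eq:div}
 n_1\mid v\qquad\text{and}\qquad n_0\mid v(m-1),
\end{equation}
then the conclusion of Theorem~\ref{thm:assemble} holds.
\end{thm}

\begin{proof}
Cover the vertices of $K_v$ by $v/n_1$ vertex-disjoint copies of $\Gamma(F_1)$, and
delete their edges. The remaining graph is regular of degree
$v-1-(a-1)(b+1)=ab(m-1)$. This degree is divisible by $ab$, which is the degree of
$\Gamma(F_0)$, and it differs from $v$ by a constant. The remaining graph has
$abv(m-1)/2$ edges, while $\Gamma(F_0)$ has $abn_0/2$ edges. By \eqref{eq:div}, the
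second number divides the first. For large $m$, Theorem~\ref{thm:bklo} therefore
partitions the remaining edges into copies of $\Gamma(F_0)$, and
Theorem~\ref{thm:assemble} applies.
\end{proof}

\begin{ex}\label{ex:103}
Let $(a,b)=(3,7)$, so that $v=21m-4$. Proposition~\ref{prop:johnson} provides $F_0$ with
$n_0=120$. For $F_1$ we apply Example~\ref{ex:small} to the complement of an $8$-cycle,
which gives type $(2,8)$ and $n_1=40$. Both conditions in \eqref{eq:div} hold when
$m\equiv4\pmod{120}$. By Theorem~\ref{thm:paley} we may take $m=2(q+1)$ for any large
prime $q\equiv1\pmod{60}$. We obtain real ETFs with
\[
 d=\frac{(3m-1)(21m-4)}{10},\qquad n=m(21m-4),
\]
and their redundancy tends to $10/3$.

Proposition~\ref{prop:johnson} cannot supply $F_1$ here. Its frame of type $(2,8)$ has
order $45$, and $v$ is never divisible by $3$.
\end{ex}

We close the section with a comparison to earlier constructions. Suppose that in
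Theorem~\ref{thm:assemble} we allow $a=1$, let $F_1$ be a single zero vector, and let
$F_0$ be the first frame of Example~\ref{ex:small}. The partition is then a Steiner
system with blocks of size $b+1$, and we recover the Steiner ETFs of~\cite{GS,FMT}. The
same inflation of points underlies the strongly regular graphs of Wallis~\cite{Wallis},
Fon-Der-Flaass~\cite{FDF} and Muzychuk~\cite{Muz}, where the pieces are the lines of a
linear or partial linear space. Fickus and Jasper~\cite{FJ} had the idea of combining a
small ETF with a design in order to obtain a larger one. Their construction preserves an
integer parameter, which is the limiting redundancy. What is new in
Theorem~\ref{thm:assemble} is that the pieces are tight frames of arbitrary rational
redundancy, with graphs that need not be complete.

\section{Families of real equiangular tight frames with prescribed redundancy}
\label{sec:families}

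When $a$ and $b$ are coprime, $v=abm+a-b$ is coprime to $ab$. The first condition in
\eqref{eq:div} then forces $n_1$ to be coprime to $ab$ as well. For odd $a$ and $b$, the
frames of Proposition~\ref{prop:hamming} have this property.

\begin{thm}\label{thm:families}
Let $a\ge3$ and $b\ge1$ be odd integers such that
\begin{enumerate}
\item $a\equiv b\pmod 4$,
\item $\max(a-1,b+1)$ is a power of two, and
\item $ab$ is coprime to $(a+b)/\gcd(a,b)$.
\end{enumerate}
Then there is a residue class $m_0\pmod L$ such that, for every sufficiently large
Hadamard order $m$ in this class, there is a ternary frame of type $(am-1,bm+1)$ with
complete graph. It is a real ETF with the parameters \eqref{eq:param}. The class contains
an increasing sequence of Hadamard orders $m_1,m_2,\dots$ with $m_{i+1}/m_i\to1$.
\end{thm}

\begin{proof}
Put $N=a+b$, $g=\gcd(a,b)$ and $N'=N/g$. Since $g$ is odd, $N'$ is even. Let
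$2^\tau=\max(a-1,b+1)$. Take $F_0$ from Proposition~\ref{prop:johnson} and $F_1$ from
Proposition~\ref{prop:hamming}, so that
\[
 n_0=\binom Na,\qquad n_1=g\,N'\,2^{N-\tau}.
\]
Write $L=n_0n_1=L_1L_2$, where every prime factor of $L_1$ divides $N'$ and $L_2$ is
coprime to $N'$. Then $N'2^{N-\tau}$ divides $L_1$. In particular, $4\mid L_1$. By (3),
$ab$ is invertible modulo $L_1$. Hence there is a positive integer $m_0$ with
\begin{equation}\label{eq:m0}
 ab\,m_0+a-b\equiv0\pmod{L_1},\qquad m_0\equiv1\pmod{L_2}.
\end{equation}

Let $m\equiv m_0\pmod L$ and $v=abm+a-b$. Then $L_1\mid v$ and $L_2\mid m-1$, so
$n_0\mid v(m-1)$. Both $g$ and $N'2^{N-\tau}$ divide $v$, and they are coprime by (3).
Thus $n_1\mid v$. Theorem~\ref{thm:criterion} now gives the first assertion.

To find Hadamard orders in the class, we note that $4\mid m_0$, by (1) and
\eqref{eq:m0}. So $q_0=m_0/2-1$ is odd. We claim that $q_0$ is coprime to $L$. Suppose
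that an odd prime $\ell$ divides both, so that $m_0\equiv2\pmod\ell$. By \eqref{eq:m0},
$\ell$ cannot divide $L_2$. Hence $\ell\mid N'$, which gives $b\equiv-a\not\equiv0
\pmod\ell$. The first congruence in \eqref{eq:m0} becomes $-2a^2+2a\equiv0\pmod\ell$.
It follows that $\ell$ divides $a-1$, and then also $b+1$. This contradicts (2), and the
claim is proved.

By the prime number theorem for arithmetic progressions, there are infinitely many primes
$q_1<q_2<\cdots$ congruent to $q_0$ modulo $L$, and $q_{i+1}/q_i\to1$. The numbers
$m_i=2(q_i+1)$ are congruent to $m_0$ modulo $L$, and they are Hadamard orders by
Theorem~\ref{thm:paley}.
\end{proof}

In \eqref{eq:param} we have $d/n\to a/(a+b)$ as $m\to\infty$. Letting $a$ and $b$ vary
yields our main result.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a constant $n_\varepsilon$ with the following
property. For all integers $n\ge n_\varepsilon$ and $0\le d\le n$, there is a real ETF
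of $n'$ vectors in $\bR^{d'}$ with
\[
 |n'-n|\le\varepsilon n\qquad\text{and}\qquad|d'-d|\le\varepsilon n .
\]
In particular, for every real $\rho\ge1$ there is a sequence of real ETFs whose
dimensions tend to infinity and whose redundancies tend to $\rho$. All these ETFs can be
chosen to be ternary frames.
\end{thm}

\begin{proof}
Call $\theta\in[0,1]$ \emph{attained} if there are ternary frames with complete graphs,
of orders $u_i$ and with spans of dimensions $d_i$, such that
\[
 u_i\to\infty,\qquad u_{i+1}/u_i\to1,\qquad d_i/u_i\to\theta .
\]
If $(a,b)$ satisfies the hypotheses of Theorem~\ref{thm:families}, then $a/(a+b)$ is
attained. If $\theta$ is attained, then so is $1-\theta$, by Lemma~\ref{lem:basic}(2).

We show that the attained numbers are dense in $[0,1]$. Fix $0<x<y<1$, and let
$b=2^\tau-1$ with $\tau$ large. The interval $(xb,yb)$ contains at least $cb/\log b$
primes congruent to $3$ modulo $4$, where $c>0$ depends only on $x$ and $y$. At most
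$\tau$ primes divide $b$. We can therefore choose a prime $a\equiv3\pmod4$ in this
interval that does not divide $b$. Then $a\equiv b\pmod 4$,
$\max(a-1,b+1)=2^\tau$, and $ab$ is coprime to $a+b$. So $a/(a+b)$ is attained, with
$x<a/b<y$. Thus the attained numbers are dense in $[0,1/2]$, and by symmetry in $[0,1]$.

Choose a finite set $\Theta$ of attained numbers such that every point of $[0,1]$ is
within $\varepsilon/3$ of $\Theta$. Given $d$ and $n$, pick $\theta\in\Theta$ with
$|d/n-\theta|\le\varepsilon/3$. Let $n'$ be the largest order $u_i\le n$ in the sequence
that attains $\theta$, and let $d'$ be the corresponding dimension. Since $\Theta$ is
finite, for all large $n$ we have $n-n'\le\varepsilon n/3$ and
$|d'/n'-\theta|\le\varepsilon/3$. Consequently,
\[
 |d'-d|\le|d'-\theta n'|+\theta\,|n'-n|+|\theta n-d|\le\varepsilon n .
\]
For the statement about $\rho$, take $d=\lfloor n/\rho\rfloor$ and let $\varepsilon$ tend
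to zero sufficiently slowly as $n\to\infty$.
\end{proof}

The approximate form of Theorem~\ref{thm:main} is dictated by the known integrality
conditions.

\begin{prop}\label{prop:error}
For every $\delta>0$, Theorem~\ref{thm:main} becomes false if $\varepsilon n$ is replaced
by $n^{3/4-\delta}$.
\end{prop}

\begin{proof}
Consider a real ETF of $n'$ vectors in $\bR^{d'}$ with $1<d'<n'/2$. The numbers
\[
 \alpha=\sqrt{\frac{d'(n'-1)}{n'-d'}},\qquad \beta=\sqrt{\frac{(n'-d')(n'-1)}{d'}}
\]
are odd integers~\cite{STDH}. They satisfy $1<\alpha<\beta$, $n'=\alpha\beta+1$ and
$d'=\alpha(\alpha\beta+1)/(\alpha+\beta)$. Since $d'$ is an integer and
$\alpha\beta+1\equiv1-\alpha^2\pmod{\alpha+\beta}$, the sum $\alpha+\beta$ divides
$\alpha^3-\alpha$. By the divisor bound, at most $X^{1/2+o(1)}$ such pairs $(d',n')$ have
$n'\le3X$.

There are at least $X^2/10$ pairs $(d,n)$ with $X\le n\le2X$ and $n/8\le d\le n/4$ when
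$X$ is large. An ETF that approximates one of them within $n^{3/4-\delta}$ is of the kind
just considered, and it approximates only $O(X^{3/2-2\delta})$ of them. So only
$X^{2-2\delta+o(1)}$ of these pairs can be approximated.
\end{proof}

\section{Optimal arrangements and strongly regular graphs from these families}
\label{sec:app}

We return to the packing problem from the introduction.

\begin{cor}\label{cor:purity}
Let $(d',n')$ be as in Theorem~\ref{thm:main}, with $d'\ge2$. For every
$\gamma\in(1/d',1]$ there are $n'$ real states of purity $\gamma$ in dimension $d'$ that
attain the bound in Theorem~\ref{thm:rankin}. They form an optimal packing of purity
$\gamma$ among both real and complex states.
\end{cor}

\begin{proof}
Let $P_1,\dots,P_{n'}$ be the orthogonal projections onto the lines of the ETF.
Tightness gives $\tr P_jP_l=(n'-d')/(d'(n'-1))$ for $j\ne l$. Put
\[
 W_j=sP_j+\frac{1-s}{d'}I,\qquad s=\sqrt{\frac{\gamma d'-1}{d'-1}} .
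\]
Each $W_j$ is a state of purity $\gamma$, and for $j\neq l$,
\[
 \tr(W_j-W_l)^2=2s^2(1-\tr P_jP_l)=\frac{2n'(\gamma d'-1)}{(n'-1)d'} .\qedhere
\]
\end{proof}

Recall that a regular graph, neither complete nor empty, is \emph{strongly regular} with
parameters $(v,k,\lambda,\mu)$ if it has $v$ vertices and degree $k$, and two vertices
have $\lambda$ or $\mu$ common neighbors according to whether they are adjacent or not.
Its adjacency matrix then has two eigenvalues $r>s$ on $\mathbf 1^\perp$. The passage
from ETFs to such graphs is classical~\cite{Wal,BVM}. We include the short computation in
order to record the parameters.

\begin{cor}\label{cor:srg}
Let $a$, $b$ and $m$ be as in Theorem~\ref{thm:families}, and put $\alpha=am-1$ and
$\beta=bm+1$. Then there is a strongly regular graph with
\[
 v=\alpha\beta,\quad k=\frac{(\alpha-1)(\beta+1)}2,\quad
 \mu=\frac k2,\quad \lambda=\mu+\frac{\alpha-\beta-2}{2}.
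\]
Moreover, for every real $c>0$ there is a sequence of strongly regular graphs with
$v\to\infty$, $k/v\to1/2$ and $r/|s|\to c$.
\end{cor}

\begin{proof}
Consider any ternary frame of type $(\alpha,\beta)$ with complete graph and
$\alpha,\beta\ge3$. It has $\alpha\beta+1$ vectors. After changing the signs of some of
them, its Gram matrix satisfies
\[
 G-\alpha I=\begin{pmatrix}0&\mathbf 1^\top\\ \mathbf 1&S\end{pmatrix}.
\]
The identity $G^2=(\alpha+\beta)G$ gives
\[
 S\mathbf 1=(\beta-\alpha)\mathbf 1,\qquad S^2+J=(\beta-\alpha)S+\alpha\beta I .
\]
So $(J-I-S)/2$ is the adjacency matrix of a regular graph of degree
$k=(\alpha-1)(\beta+1)/2$. Its eigenvalues on $\mathbf 1^\perp$ are $r=(\alpha-1)/2$ and
$s=-(\beta+1)/2$. The graph is therefore strongly regular, with $\mu=k+rs=k/2$ and
$\lambda=\mu+r+s$. This proves the first claim.

For the second, apply Theorem~\ref{thm:main} with $\rho=1+1/c$. By
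Lemma~\ref{lem:basic}(1), the types $(\alpha,\beta)$ of the resulting frames satisfy
$\alpha/\beta\to c$ and $\alpha\beta\to\infty$.
\end{proof}

We end by noting the limits of the method. The threshold $M$ in
Theorem~\ref{thm:criterion} comes from Theorem~\ref{thm:bklo} and is very large, so our
results do not decide any small open case in the tables of~\cite{FM}. They also do not
determine exactly which pairs $(d,n)$ occur. Within the families \eqref{eq:param},
further cases would follow from ternary frames whose orders have fewer prime factors. The
true size of the error term in Theorem~\ref{thm:main}, which lies between
$n^{3/4-o(1)}$ and $o(n)$, remains open.

\end{document}
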